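# A short proof of the variational principle for finite range Gibbs point processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Dereudre's theorem that, for a stable interaction of finite range, the stationary Gibbs point processes are exactly the minimizers of specific entropy plus mean energy. Each half of the theorem comes from one application of Jensen's inequality. For the harder half, we multiply the Boltzmann weight by a product of local factors that leaves the partition function unchanged. This bounds the excess free energy from below by the square of the error in the DLR equations.

## 1 Introduction

A Gibbs point process describes a random configuration of points whose interaction is encoded by an energy function $H$. Such processes are basic models in statistical mechanics, stochastic geometry and spatial statistics; see Dereudre (2017) for an introduction.

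Equilibrium in infinite volume can be defined in two ways. The Dobrushin–Lanford–Ruelle (DLR) equations prescribe the law of the points in a bounded set given the points outside it. Thermodynamics instead selects the stationary laws $P$ that minimize $\mathcal I(P)+H(P)$, the specific entropy plus the mean energy. The variational principle says that the two definitions agree.

On the lattice this goes back to Lanford and Ruelle (1969), and general accounts are in Preston (1976) and Georgii (2011). In the continuum it was proved for a class of pair potentials by Georgii (1994, 1995), for Delaunay interactions by Dereudre and Georgii (2009), and for general finite range interactions by Dereudre (2016). Jahnel, Köppl, Steenbeck and Zass (2024) treat a marked model of unbounded range. Chabredier and Leblé (2026) treat the one-dimensional log-gas, where the minimizer is unique.

The harder implication is that minimizers are Gibbs measures. For it, Dereudre (2016) invokes Lemma 7.5 of Georgii (1995), and Jahnel et al. follow the same classical scheme (Georgii, 2011, Theorem 15.37). One splits a relative entropy along an increasing family of sets and finds a small increment by the pigeonhole principle. One then converts this into an $L^1$ estimate between two densities, and deduces the DLR equations approximately.

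In this paper we prove the theorem of Dereudre (2016) in full without that scheme. Let $u$ be a small local function whose conditional Gibbs mean in a set $\Lambda$ is zero, and let $u_1,\dots,u_k$ be translates of $u$ living in disjoint cubes. Then $e^{-H}\prod_i(1+u_i)$ has exactly the same integral as $e^{-H}$. Jensen's inequality turns this identity into a bound (Proposition 1) that gives both the variational inequality and the DLR equations for minimizers. The opposite implication is a second use of Jensen's inequality. We need no chain rule or superadditivity for entropy, no Pinsker-type inequality and no approximation of densities.

Several ingredients have antecedents. Perturbing the energy and comparing pressures is the idea of Lanford and Ruelle (1969). Testing entropy against products of factors with conditional mean one is familiar from large deviations for Markov processes (Donsker and Varadhan, 1983). The closest argument we know is that of Chazottes and Redig (2021), who bound a relative entropy density from below by testing against sums of translates of a local function. They assume Gaussian concentration and conclude uniqueness, whereas our conditional centring needs no such assumption. The empty corridors in Lemma 1 are classical (Ruelle, 1969) and are also used by Dereudre (2016). Section 5.3 is a form of the standard convexity argument; compare Assiotis (2026, Section 7.2). To our knowledge, the use of the exact identity (12) to prove the variational principle is new.

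Section 2 fixes the setting. Section 3 constructs the pressure and states the theorem, and Section 4 illustrates its assumptions. The proof is in Section 5 and is independent of the examples.

## 2 The Gibbs models

### 2.1 State spaces and reference measures

Let $\Omega$ be the set of locally finite subsets $\omega$ of $\mathbb R^d$, with the $\sigma$-algebra $\mathcal F$ generated by the counting variables. Throughout, $\Lambda$ is a bounded Borel set, $|\Lambda|$ is its volume, and $\omega_\Lambda=\omega\cap\Lambda$. We write $\pi_\Lambda$ for the law of the Poisson process of intensity one on $\Lambda$. Translation by $x$ is denoted by $\tau_x$.

Let $\mathcal P$ be the set of translation invariant probability measures on $\Omega$ with finite intensity. For $P\in\mathcal P$, we write $E_P$ for expectation and $P_\Lambda$ for the law of $\omega_\Lambda$.

### 2.2 Gibbs point process models

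An energy function is a measurable map $H$ from finite configurations to $\mathbb R\cup\{+\infty\}$. We always assume that it is

- **stationary:** $H\circ\tau_x=H$ for all $x$;
- **hereditary:** if $H(\omega)<\infty$, then every subset of $\omega$ has finite energy;
- **non-degenerate:** $H(\emptyset)=0$ and $H(\{0\})<\infty$;
- **stable:** $H(\omega)\ge -A\,\#\omega$ for some constant $A>0$.

Given $R>0$, let $\Lambda^\oplus$ be the set of points at distance less than $R$ from $\Lambda$. For $\omega\in\Omega$ put

$$H_\Lambda(\omega)=H(\omega_{\Lambda^\oplus})-H(\omega_{\Lambda^\oplus\setminus\Lambda})\in\mathbb R\cup\{+\infty\},\tag{1}$$

where $\infty-\infty=0$. We assume that $H$ has **finite range**: for some positive integer $R$, all $\Lambda$ and all finite $\omega$,

$$H(\omega)=H(\omega_{\Lambda^c})+H_\Lambda(\omega).\tag{2}$$

Dereudre (2016) asks that (1) be unchanged when $\Lambda^\oplus$ is replaced by any larger bounded set. This implies (2). Indeed, if $H(\omega_{\Lambda^c})<\infty$, take a set containing $\omega$; otherwise both sides of (2) are infinite by heredity.

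For $g$ measurable and either bounded or nonnegative, define

$$\begin{aligned}
Z_\Lambda(\omega)&=\int e^{-H_\Lambda(\xi\cup\omega_{\Lambda^c})}\,\pi_\Lambda(d\xi),\\
\gamma_\Lambda g(\omega)&=\frac1{Z_\Lambda(\omega)}\int g(\xi\cup\omega_{\Lambda^c})\,e^{-H_\Lambda(\xi\cup\omega_{\Lambda^c})}\,\pi_\Lambda(d\xi).
\end{aligned}\tag{3}$$

The contribution of $\xi=\emptyset$ gives $Z_\Lambda(\omega)\ge e^{-|\Lambda|}$, and stability gives $Z_\Lambda(\omega)<\infty$. So $\gamma_\Lambda$ is a probability kernel on $\Omega$. Let $\Omega_\infty$ be the set of $\omega$ such that $H(\omega_\Lambda)<\infty$ for every $\Lambda$.

**Definition 1.** A probability measure $P$ on $\Omega$ is a **Gibbs measure**, written $P\in\mathcal G_H$, if $P(\Omega_\infty)=1$ and the DLR equations

$$E_P\,g=E_P\,\gamma_\Lambda g\tag{4}$$

hold for every $\Lambda$ and every bounded measurable $g$.

By monotone convergence, (4) then holds for every measurable $g\ge0$.

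## 3 Variational principle

Let $\Lambda_n=[-n,n]^d$. For $n>m$, the cube $\Lambda_n$ contains $k=(\lceil n/m\rceil-1)^d$ pairwise disjoint translates $\Lambda_m+x_1,\dots,\Lambda_m+x_k$. We call this *packing $\Lambda_n$ with copies of $\Lambda_m$*. For fixed $m$,

$$\lim_{n\to\infty}\frac{k}{|\Lambda_n|}=\frac1{|\Lambda_m|}.\tag{5}$$

For $P\in\mathcal P$, let $\mathcal I_n(P)=E_P\ln\rho(\omega_{\Lambda_n})$ if $P_{\Lambda_n}$ has a density $\rho$ with respect to $\pi_{\Lambda_n}$, and $\mathcal I_n(P)=+\infty$ otherwise. The **specific entropy** is

$$\mathcal I(P)=\lim_{n\to\infty}\frac{\mathcal I_n(P)}{|\Lambda_n|}\in[0,+\infty].$$

This limit always exists (Georgii and Zessin, 1993). We use that fact only to define $\mathcal I(P)$; the proof works equally well with a lower limit.

The **pressure** $p_H$ is given by the next lemma. Put

$$Z_n=Z_{\Lambda_n}(\emptyset)=\int e^{-H}\,d\pi_{\Lambda_n},\qquad Z_n^-=\inf_{\omega\in\Omega_\infty}Z_{\Lambda_n}(\omega).$$

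**Lemma 1.** *The sequences $|\Lambda_n|^{-1}\ln Z_n$ and $|\Lambda_n|^{-1}\ln Z_n^-$ converge to the same limit $p_H\in[-1,e^A-1]$.*

*Proof.* Since $\emptyset\in\Omega_\infty$ and $H$ is stable,
$$e^{-|\Lambda_n|}\le Z_n^-\le Z_n\le e^{(e^A-1)|\Lambda_n|}.$$

Pack $\Lambda_n$ with copies of $\Lambda_{m+R}$, and let $D_i=\Lambda_m+x_i$ be their cores. Take $\omega\in\Omega_\infty$, let $\eta=\omega_{\Lambda_n^\oplus\setminus\Lambda_n}$, and let $\xi\subset\bigcup_iD_i$ be finite. No point of $\xi\cup\eta$ lies in any $D_i^\oplus\setminus D_i$. Applying (2) to $D_1,\dots,D_k$ in turn therefore gives
$$H_{\Lambda_n}(\xi\cup\omega_{\Lambda_n^c})=H(\xi\cup\eta)-H(\eta)=\sum_{i=1}^kH(\xi_{D_i}).$$
Keeping only such $\xi$ in the integral defining $Z_{\Lambda_n}(\omega)$, we get
$$Z_n^-\ge e^{-(|\Lambda_n|-k|\Lambda_m|)}\,Z_m^k .$$
Hence, by (5),
$$\liminf_{n\to\infty}\frac{\ln Z_n^-}{|\Lambda_n|}\ \ge\ -1+\frac{|\Lambda_m|+\ln Z_m}{|\Lambda_{m+R}|}.$$
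As $m\to\infty$, the upper limit of the right side is $\limsup_m|\Lambda_m|^{-1}\ln Z_m$. Together with $Z_n^-\le Z_n$, this proves the lemma. $\square$

As in Dereudre (2016), we make two further assumptions. The first is that the **mean energy**

$$H(P)=\lim_{n\to\infty}\frac{E_P\,H(\omega_{\Lambda_n})}{|\Lambda_n|}\tag{6}$$

exists for every $P\in\mathcal P$. By stability and finite intensity, $H(\omega_{\Lambda_n})$ has an integrable negative part and $H(P)\in(-\infty,+\infty]$.

The second concerns the **boundary energy** $\partial H_n(\omega)=H_{\Lambda_n}(\omega)-H(\omega_{\Lambda_n})$, which is finite on $\Omega_\infty$. For every $P\in\mathcal G_H\cap\mathcal P$, we ask that $E_P\,\partial H_n$ be defined for large $n$ and that

$$\liminf_{n\to\infty}\frac{E_P\,\partial H_n}{|\Lambda_n|}\ge0.\tag{7}$$

Dereudre assumes that this sequence tends to zero, which implies (7).

**Theorem 1** (Dereudre, 2016). *Let $H$ be stationary, hereditary, non-degenerate, stable and of finite range, and assume (6) and (7). Then every $P\in\mathcal P$ satisfies*

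$$\mathcal I(P)+H(P)\ge-p_H,\tag{8}$$

*and equality holds if and only if $P\in\mathcal G_H$.*

## 4 Examples

The assumptions are verified for superstable pair potentials with compact support and for the planar Quermass interaction in Dereudre (2016, Section 4). We check them here in two elementary cases. In both, the conditions of Section 2.2 are immediate.

### 4.1 Pairwise potential

Let $z\in\mathbb R$, and let $\phi:\mathbb R^d\to[0,+\infty]$ be even and measurable, with bounded support. Set
$$H(\omega)=z\,\#\omega+\sum_{\{x,y\}\subset\omega}\phi(x-y).$$
This covers the Strauss and hard-core models.

**Corollary 1.** *The conclusion of Theorem 1 holds for this energy.*

*Proof.* Let $P\in\mathcal P$ have intensity $\lambda$ and unnormalized Palm measure $P^0$. Campbell's formula gives
$$\frac{E_PH(\omega_{\Lambda_n})}{|\Lambda_n|}=z\lambda+\frac12\int\sum_{0\ne x\in\omega}\phi(x)\,\frac{|\Lambda_n\cap(\Lambda_n-x)|}{|\Lambda_n|}\,P^0(d\omega).$$
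The ratio of volumes increases to $1$, so (6) follows by monotone convergence. Condition (7) holds because $\partial H_n\ge0$. $\square$

### 4.2 Area interaction

Let $\theta\in\mathbb R$ and $r>0$. Set $H(\omega)=\theta\,|L(\omega)|$, where $L(\omega)=\bigcup_{x\in\omega}B(x,r)$, and take $R>2r$.

**Corollary 2.** *The conclusion of Theorem 1 holds for this energy, with $H(P)=\theta\,P(0\in L(\omega))$.*

*Proof.* For $n>R$, both $H(\omega_{\Lambda_n})$ and $H_{\Lambda_n}(\omega)$ differ from $\theta\,|L(\omega)\cap\Lambda_n|$ by at most $|\theta|\,|\Lambda_{n+R}\setminus\Lambda_{n-R}|=o(|\Lambda_n|)$. This gives (7), and (6) follows by stationarity. $\square$

## 5 Proof of Theorem 1

### 5.1 A lower bound for the free energy

**Proposition 1.** *Let $P\in\mathcal P$ and $\Lambda^\oplus\subset\Lambda_m$. Let $g:\Omega\to[0,1]$ be measurable and depend only on $\omega_{\Lambda_m}$. Then*

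$$\mathcal I(P)+H(P)+p_H\ \ge\ \frac{\big(E_P\,g-E_P\,\gamma_\Lambda g\big)^2}{4\,|\Lambda_m|}.\tag{9}$$

*Proof.* Put
$$a=E_P(g-\gamma_\Lambda g),\qquad u=\frac a2\,(g-\gamma_\Lambda g).$$
The function $u$ depends only on $\omega_{\Lambda_m}$, and $|u|\le|a|/2\le1/2$. Since $\ln(1+t)\ge t-t^2$ for $t\ge-1/2$,

$$E_P\ln(1+u)\ge\frac{a^2}2-\frac{a^2}4=\frac{a^2}4.\tag{10}$$

The function $\gamma_\Lambda g$ does not depend on the points in $\Lambda$. So by (2) and (3), every finite $\eta\subset\Lambda^c$ satisfies

$$\int u(\xi\cup\eta)\,e^{-H(\xi\cup\eta)}\,\pi_\Lambda(d\xi)=\frac a2\,e^{-H(\eta)}Z_\Lambda(\eta)\big(\gamma_\Lambda g(\eta)-\gamma_\Lambda g(\eta)\big)=0.\tag{11}$$

For $n>m$, pack $\Lambda_n$ with copies $\Lambda_m+x_i$ of $\Lambda_m$, and let $u_i=u\circ\tau_{-x_i}$. We claim that

$$W=e^{-H}\prod_{i=1}^k(1+u_i)\qquad\text{satisfies}\qquad\int W\,d\pi_{\Lambda_n}=Z_n.\tag{12}$$

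To see this, integrate first over the points in $\Lambda+x_i$, which under $\pi_{\Lambda_n}$ are independent of the remaining points. Fubini's theorem applies because the $u_j$ are bounded. For $j\ne i$, the factor $1+u_j$ depends only on the points in $\Lambda_m+x_j$, so it is constant in this integration. By (11) translated by $x_i$, deleting the factor $1+u_i$ does not change the integral. Deleting the factors one after another leaves $\int e^{-H}d\pi_{\Lambda_n}=Z_n$.

We deduce that

$$k\,E_P\ln(1+u)\ \le\ \mathcal I_n(P)+E_PH(\omega_{\Lambda_n})+\ln Z_n.\tag{13}$$

This is trivial if the right side is infinite. Otherwise $P_{\Lambda_n}$ has a density $\rho$, and both $\ln\rho$ and $H$ are $P_{\Lambda_n}$-integrable. Jensen's inequality and (12) give
$$\int\ln\frac W\rho\,dP_{\Lambda_n}\le\ln\int_{\{\rho>0\}}W\,d\pi_{\Lambda_n}\le\ln Z_n.$$
By stationarity of $P$, the left side equals $k\,E_P\ln(1+u)-E_PH(\omega_{\Lambda_n})-\mathcal I_n(P)$. This proves (13).

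Divide (13) by $|\Lambda_n|$ and let $n\to\infty$. By (5), (6), (10) and Lemma 1, we obtain (9). $\square$

Inequality (8) is the case $g=0$.

### 5.2 Minimizers are Gibbs measures

Suppose that equality holds in (8). Then $H(P)<\infty$, so $H(\omega_{\Lambda_n})<\infty$ almost surely for all large $n$. By heredity, $P(\Omega_\infty)=1$.

Fix $\Lambda$. By Proposition 1, the probability measures $P$ and $B\mapsto E_P\,\gamma_\Lambda\mathbf 1_B$ agree on every event that depends only on $\omega_{\Lambda_m}$ for some $m$. These events form an algebra generating $\mathcal F$, so the two measures are equal. This is (4), and thus $P\in\mathcal G_H$.

### 5.3 Gibbs measures are minimizers

Let $P\in\mathcal G_H\cap\mathcal P$. By (4), $P_{\Lambda_n}$ has a density $\rho$ with respect to $\pi_{\Lambda_n}$. Put
$$V(\omega)=\rho(\omega_{\Lambda_n})\,e^{H_{\Lambda_n}(\omega)}$$
when $H_{\Lambda_n}(\omega)<\infty$, and $V(\omega)=0$ otherwise. The exponentials cancel in (3), so for $\omega\in\Omega_\infty$,
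$$\gamma_{\Lambda_n}V(\omega)\le\frac1{Z_{\Lambda_n}(\omega)}\int\rho\,d\pi_{\Lambda_n}\le\frac1{Z_n^-}.$$
By (4), $E_PV\le1/Z_n^-$.

Since $P(\Omega_\infty)=1$, we have almost surely
$$\ln V=\ln\rho(\omega_{\Lambda_n})+H(\omega_{\Lambda_n})+\partial H_n(\omega).$$
For large $n$, each of the three terms has an integrable negative part: the first because $t\ln t\ge-1/e$, the second by stability, and the third by (7). Jensen's inequality therefore gives
$$\mathcal I_n(P)+E_PH(\omega_{\Lambda_n})+E_P\,\partial H_n=E_P\ln V\le-\ln Z_n^-.$$
Divide by $|\Lambda_n|$ and let $n\to\infty$. By (6), (7) and Lemma 1, $\mathcal I(P)+H(P)\le-p_H$. So equality holds in (8), and Theorem 1 is proved. $\square$
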